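\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def \Z {{\mathbb{Z}}}
\def \la {{\rm la}}
\def \lla {{\rm lla}}
\def \proof {\noindent{\bf Proof}\quad}
\def \qed {\hfill$\square$\par\vspace{0.3cm}}

\title{\bf Graphs whose list linear arboricity\\ exceeds their linear arboricity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is shown that for each $k\geq 2$ there are bipartite graphs of arbitrarily large girth that have linear arboricity $k$ and list linear arboricity greater than $k$. This disproves a conjecture of An and Wu. The corresponding equalities for total colourings and for pairs of matroids are shown to fail for every maximum valency at least $3$ and every chromatic number at least $2$, respectively.
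\end{abstract}

\section{Introduction}

The List Edge Colouring Conjecture asserts that if the edges of a graph can be partitioned into $k$ matchings, then they can be coloured from any lists of size $k$ so that each colour class is a matching. Galvin \cite{Gal} proved this for bipartite graphs, and Seymour \cite{Sey} proved the analogous statement for forests in all graphs. Between matchings and forests lie the {\em linear forests}, in which every component is a path.

A {\em linear colouring} of a graph $X$ is a colouring of its edges in which each colour class is a linear forest. The {\em linear arboricity} $\la(X)$ is the least number of colours in a linear colouring. The {\em list linear arboricity} $\lla(X)$ is the least $k$ such that, whenever each edge is given a list of $k$ colours, there is a linear colouring in which each edge has a colour from its list. If $X$ has maximum valency $\Delta$, then $\lceil\frac\Delta2\rceil\leq\la(X)\leq\lla(X)$. The Linear Arboricity Conjecture of Akiyama, Exoo and Harary \cite{AkiExoHar} states that $\la(X)\leq\lceil\frac{\Delta+1}2\rceil$.

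An and Wu introduced list linear arboricity and conjectured that
$$\lla(X)=\la(X)$$
for every graph $X$, see \cite{AnWu}. They proved this for planar graphs with $\Delta\geq 13$, and for planar graphs with $\Delta\geq 7$ that have no $i$-cycle for some $i\in\{3,4,5\}$ \cite{AnWu}. Alon \cite{Alo} had shown that $\la(X)=(1+o(1))\frac\Delta2$. Kim and Postle \cite{KimPos} obtained the same estimate for $\lla(X)$, so the conjecture is asymptotically correct, and Lang and Postle \cite{LanPos} reduced the error term to $O(\sqrt\Delta\log^4\Delta)$.

Nevertheless, we show here that the conjecture of An and Wu is false. There are counterexamples for every even $\Delta\geq 4$, and they may be taken to be bipartite and of arbitrarily large girth. For $\Delta\leq 2$ the conjecture is trivial, and a counterexample with $\Delta$ odd would have $\lla(X)>\lceil\frac{\Delta+1}2\rceil$. We do not decide whether that inequality can occur.

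Our construction rests on the idea that Bryant and Dean \cite{BryDea} used to find vertex-transitive graphs with no Hamilton decomposition, and which they trace in part to Gr\"unbaum and Malkevitch \cite{GruMal}. An obstruction is first found in a multigraph, where parallel edges leave very little freedom. Each vertex is then replaced by a complete graph. The resulting edge cuts are so small that each cycle of a decomposition must cross each of them exactly twice, and so the obstruction survives. We apply this to a multigraph in which many edges are forced to have the same colour. Such multigraphs can imitate the vertices of a complete bipartite graph, for which colouring and list colouring are well known to differ \cite{ErdRubTay}.

Two other proposed extensions of Galvin's theorem can be treated in a similar way. The first is the List Total Colouring Conjecture \cite{BorKosWoo,JuvMohSkr}, which says that the total chromatic number of a graph equals its list version. The second says the same for colourings whose classes are independent in each of two matroids, see \cite{AhaBerGuoKot,BerSchYam}. It was proved for generalised partition matroids by Guo \cite{Guo}. We recall recent announcements of a $3$-valent counterexample to the first, by Noel, and of a counterexample to the second with chromatic number $2$, we believe by B\'erczi. We have not been able to check these, and we claim no priority for those two smallest cases. In Sections \ref{TotalSection} and \ref{MatroidSection} we give counterexamples for every maximum valency at least $3$ and every chromatic number at least $2$. Thus neither conjecture can be rescued by requiring the number of colours to be large.

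\section{Preliminaries}

Graphs are finite and simple. Multigraphs may have parallel edges but not loops. Two parallel edges form a cycle of length $2$, so they have different colours in any linear colouring. A {\em Hamilton decomposition} of a $2k$-valent multigraph is a partition of its edges into $k$ Hamilton cycles. If $L$ assigns a list to each object being coloured, then an {\em $L$-colouring} is a colouring in which each object has a colour from its list.

The following standard example can be found in \cite{ErdRubTay}.

\begin{lemma}\label{BadLists}
For each positive integer $k$, there is an assignment $L$ of lists of size $k$ to the vertices of $K_{k,k^k}$ for which there is no proper $L$-colouring.
\end{lemma}

\proof
Give pairwise disjoint lists to the $k$ vertices of the first part. There are $k^k$ sets containing exactly one colour from each of these lists, and we give one to each vertex of the second part. However the first part is coloured, the colours used form the list of a vertex in the second part.
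\qed

Fix an integer $k\geq 2$, and let $X$ be a multigraph of maximum valency $2k$. We call a vertex {\em full} if it has valency $2k$. Observe that if the edges at a full vertex are coloured from a set of $k$ colours in a linear colouring, then each of these colours occurs exactly twice at that vertex.

Let $Y$ be a $2k$-valent graph and let $y$ be a vertex of $Y$. A {\em $Y$-expansion} of $X$ is obtained as follows. Each full vertex $v$ is replaced by a copy $Y_v$ of $Y-y$, and the $2k$ edges that were incident with $v$ are attached to the $2k$ former neighbours of $y$ in $Y_v$, one edge to each. We denote this set of $2k$ edges by $E_v$, and we regard each edge of $X$ as an edge of the expansion. Different choices of attachment may give different expansions. When $Y=K_{2k+1}$, each full vertex is replaced by a complete graph of order $2k$, as in \cite{BryDea}.

An assignment $L$ of lists of size $k$ to the edges of $X$ is {\em locally constant} if, for each full vertex $v$, the edges at $v$ all have the same list $P_v$. We extend such an assignment to any $Y$-expansion of $X$ by giving the list $P_v$ to each edge of $Y_v$. The next two lemmas are adaptations of the two directions of Lemma 2 of \cite{BryDea}.

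\begin{lemma}\label{Contract}
Let $L$ be a locally constant assignment of lists of size $k$ to the edges of $X$. If a $Y$-expansion of $X$ has a linear $L$-colouring, then so does $X$.
\end{lemma}

\proof
Take a linear $L$-colouring of the expansion, a full vertex $v$ of $X$, and a colour $c\in P_v$. The edges of colour $c$ in $Y_v$ form a spanning linear forest of $Y_v$. Let $n_c\geq 1$ be its number of components, counting isolated vertices. Since $c$ occurs exactly twice at each vertex of $Y_v$, exactly $2n_c$ edges of $E_v$ have colour $c$. But $|E_v|=2k$ and $|P_v|=k$, so $n_c=1$ for all $c\in P_v$. Thus, the edges of colour $c$ in $Y_v$ form a Hamilton path of $Y_v$, and the two edges of colour $c$ in $E_v$ are attached to its ends.

Now restrict the colouring to the edges of $X$. No colour occurs more than twice at any vertex. A monochromatic cycle in $X$ would give a monochromatic cycle in the expansion when the Hamilton paths just described are inserted at its full vertices. So we have a linear $L$-colouring of $X$.
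\qed

\begin{lemma}\label{Expand}
If $X$ has a linear colouring with $k$ colours and $Y$ has a Hamilton decomposition, then some $Y$-expansion of $X$ has a linear colouring with $k$ colours.
\end{lemma}

\proof
Give one of the $k$ colours to each cycle in the Hamilton decomposition of $Y$. Then $Y-y$ has a Hamilton path of each colour, and each neighbour of $y$ is an end of exactly one of these paths. For each full vertex $v$ and each colour $c$, attach the two edges of colour $c$ at $v$ to the ends of the path of colour $c$ in $Y_v$. Each colour class of the expansion arises from a linear forest by replacing some vertices of valency $2$ with paths, and so is a linear forest.
\qed

The graph $K_{2k+1}$ has a Hamilton decomposition by Walecki's construction, and this is enough to disprove the conjecture. To obtain large girth we use instead the graphs of the next lemma, which come from the usual construction of cyclic covers.

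\begin{lemma}\label{LargeGirth}
For all $k\geq 2$ and $g\geq 3$, there is a bipartite $2k$-valent graph of girth at least $g$ that has a Hamilton decomposition.
\end{lemma}

\proof
Two vertices joined by $2k$ edges form a bipartite $2k$-valent multigraph with a Hamilton decomposition. So it suffices to show that from any such multigraph $Y$ we can obtain another with larger girth.

Let $e_0,e_1,\ldots,e_{m-1}$ be the edges of $Y$, directed arbitrarily, and let $p>2^m$ be prime. Define $Y'$ on $V(Y)\times\Z_p$ by joining $(u,z)$ to $(v,z+2^i)$, for each $z\in\Z_p$, whenever $e_i$ is directed from $u$ to $v$. Then $Y'$ is bipartite and $2k$-valent. Define the {\em weight} of a walk in $Y$ by adding $2^i$ whenever $e_i$ is traversed forwards, and subtracting $2^i$ whenever it is traversed backwards. The weight of a cycle is a non-zero integer of absolute value less than $2^m$, and so generates $\Z_p$. Hence the edges of $Y'$ lying over a Hamilton cycle of $Y$ form a Hamilton cycle, and $Y'$ has a Hamilton decomposition.

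A cycle of $Y'$ projects to a closed walk $W$ in $Y$ of the same length, in which consecutive edges are distinct. So $W$ contains a cycle. Since the weight of $W$ is divisible by $p$, the walk $W$ is not itself a cycle. Its length therefore exceeds the girth of $Y$.
\qed

\section{Linear colourings}\label{LinearSection}

Let $k\geq 2$ and $d\geq 1$. The {\em chain of length $d$} is the multigraph with vertices $q_0$, $p_{d+1}$, and $a_j,b_j,p_j,q_j,s_j,t_j$ for $1\leq j\leq d$, whose edges are given in the following table.

\begin{center}
\begin{tabular}{|l|l|c|}
\hline
Pairs of vertices & Range & Edges joining each pair\\
\hline
$\{a_j,p_j\}$, $\{b_j,q_j\}$ & $1\leq j\leq d$ & $k$\\
\hline
$\{a_j,b_j\}$ & $1\leq j\leq d$ & $k-1$\\
\hline
$\{q_j,p_{j+1}\}$ & $0\leq j\leq d$ & $k-1$\\
\hline
$\{s_j,a_j\}$, $\{p_j,q_j\}$, $\{b_j,t_j\}$ & $1\leq j\leq d$ & $1$\\
\hline
\end{tabular}
\end{center}

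The full vertices are $a_j$, $b_j$, $p_j$ and $q_j$ for $1\leq j\leq d$, and every edge has a full endpoint. Given a set $P$ of $k$ colours and a colour $c\in P$, we say that a colouring of the chain from $P$ has {\em type $c$} if
\begin{itemize}
\item each pair in the first row of the table is joined by one edge of each colour in $P$;
\item each pair in the second and third rows is joined by one edge of each colour in $P\setminus\{c\}$; and
\item each edge in the last row has colour $c$.
\end{itemize}
In such a colouring, the edges of colour $c$ form the $d$ disjoint paths
$$s_j,a_j,p_j,q_j,b_j,t_j\qquad(1\leq j\leq d),$$
which we call {\em strands}. The edges of any other colour in $P$ form a single path
$$q_0,\ p_1,a_1,b_1,q_1,\ p_2,a_2,b_2,q_2,\ \ldots,\ p_d,a_d,b_d,q_d,\ p_{d+1}.$$
So a colouring of type $c$ is linear. The point of the construction is that there are no other linear colourings from $P$.

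\begin{lemma}\label{Rigid}
If $P$ is a set of $k$ colours, then every linear colouring of a chain from $P$ has type $c$ for some $c\in P$.
\end{lemma}

\proof
Parallel edges have distinct colours. So each colour of $P$ occurs once between $a_j$ and $p_j$, and once between $b_j$ and $q_j$. It follows that at each full vertex, each colour occurs exactly once on the remaining $k$ edges.

Let $c_j$ be the colour of the edge joining $p_j$ and $q_j$. No edge joining $a_j$ and $b_j$ has colour $c_j$, as otherwise there is a monochromatic cycle through $a_j,p_j,q_j,b_j$. So these $k-1$ edges have the colours of $P\setminus\{c_j\}$, and the edges $\{s_j,a_j\}$ and $\{b_j,t_j\}$ have colour $c_j$. By considering the vertices $p_j$ and $q_j$, we see that the edges joining $q_{j-1}$ to $p_j$, and the edges joining $q_j$ to $p_{j+1}$, also have the colours of $P\setminus\{c_j\}$. Hence $c_j=c_{j+1}$ for $1\leq j<d$, and the colouring has type $c_1$.
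\qed

Let $H$ be a connected graph with at least one edge. We define a multigraph $C(H)$ as follows. For each vertex $v$ of $H$ take a chain $C_v$ whose length is the valency of $v$, and assign its indices $j$ bijectively to the edges of $H$ at $v$. For each edge $\{u,v\}$ of $H$, having index $i$ in $C_u$ and index $j$ in $C_v$ say, identify $s_i$ in $C_u$ with $s_j$ in $C_v$, and identify $t_i$ in $C_u$ with $t_j$ in $C_v$.

The identified vertices have valency $2$, so they are not full. The multigraph $C(H)$ is connected and has maximum valency $2k$. It is bipartite, with the vertices named $a$, $q$ or $t$ in one part and those named $b$, $p$ or $s$ in the other.

\begin{lemma}\label{Simulate}
Let $L$ assign a list of size $k$ to each vertex of $H$, and let $L'$ assign the list $L(v)$ to each edge of $C_v$, for each vertex $v$ of $H$. Then $C(H)$ has a linear $L'$-colouring if and only if $H$ has a proper $L$-colouring.
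\end{lemma}

\proof
Suppose that $C(H)$ has a linear $L'$-colouring. By Lemma \ref{Rigid}, the colouring of $C_v$ has type $\phi(v)$ for some $\phi(v)\in L(v)$. If $u$ and $v$ are adjacent, then a strand of $C_u$ and a strand of $C_v$ together form a cycle. So $\phi(u)\neq\phi(v)$, and $\phi$ is a proper $L$-colouring of $H$.

Conversely, let $\phi$ be a proper $L$-colouring of $H$, and give each $C_v$ a colouring of type $\phi(v)$ from $L(v)$. This colouring is linear on each chain. A vertex that lies in two chains $C_u$ and $C_v$ is incident with just two edges, and their colours $\phi(u)$ and $\phi(v)$ are distinct. So the colouring of $C(H)$ is linear.
\qed

We can now prove our main result.

\begin{theorem}\label{Main}
For all $k\geq 2$ and $g\geq 3$, there is a connected bipartite graph $X$, of maximum valency $2k$ and girth at least $g$, such that $\la(X)=k$ and $\lla(X)\geq k+1$.
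\end{theorem}

\proof
Let $H=K_{k,k^k}$, and let $Y$ be given by Lemma \ref{LargeGirth}. Since $H$ has a proper colouring from $\{1,2,\ldots,k\}$, Lemma \ref{Simulate} shows that $C(H)$ has a linear colouring with $k$ colours. By Lemma \ref{Expand}, so does some $Y$-expansion $X$ of $C(H)$. As $X$ has maximum valency $2k$, we have $\la(X)=k$.

Let $L$ be the assignment of Lemma \ref{BadLists}. The assignment $L'$ of Lemma \ref{Simulate} is locally constant, because each full vertex lies in only one chain. There is no linear $L'$-colouring of $C(H)$, and so by Lemma \ref{Contract} there is none of $X$. Thus $\lla(X)\geq k+1$.

Since $C(H)$ and $Y-y$ are connected, so is $X$. The neighbours of $y$ all lie in one part of $Y$. Placing this part of $Y_v$ in the part of $C(H)$ that contained $v$, for each full vertex $v$, shows that $X$ is bipartite. Finally, consider a cycle of $X$ that does not lie in any $Y_v$. It contains an edge of $C(H)$, and this edge has a full endpoint $v$. So the cycle contains two edges of $E_v$ and a path in $Y_v$ joining distinct former neighbours of $y$. This path has length at least $g-2$. Hence $X$ has girth at least $g$, and in particular has no parallel edges.
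\qed

\section{Total colourings}\label{TotalSection}

A {\em total colouring} of a graph $X$ is a colouring of its vertices and edges in which adjacent or incident objects have different colours. The least number of colours required is denoted by $\chi''(X)$. The least $k$ such that $X$ has a total $L$-colouring for every assignment $L$ of lists of size $k$ is denoted by $\chi''_\ell(X)$.

Fix $\Delta\geq 3$. By a {\em unit} of a graph we mean an induced copy of $K_{\Delta,\Delta-1}$, all of whose vertices have valency $\Delta$ in the graph. The vertices $w_1,w_2,\ldots,w_\Delta$ in its larger part are its {\em ports}, and the others are its {\em inner vertices}. Each port is incident with one edge leaving the unit, and these $\Delta$ edges are its {\em outer edges}. Units were used by McDiarmid and S\'anchez-Arroyo \cite{McDSan} in their work on the complexity of total colouring. The following property comes from that work, and we include the short proof.

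\begin{lemma}\label{Unit}
Let $P$ be a set of $\Delta+1$ colours. In any total colouring of a unit and its outer edges from $P$, the outer edges all have the same colour. Conversely, if the outer edges are given a colour $c\in P$ and the ports are given distinct colours from $P\setminus\{c\}$, then this extends to a total colouring of the unit from $P$.
\end{lemma}

\proof
Each colour occurs exactly once at each vertex of the unit, either on the vertex or on an incident edge. Suppose that a colour occurs on $n\geq 1$ inner vertices. Then it occurs on no port and on $\Delta-1-n$ edges of the unit, and hence on $n+1$ outer edges. If $m$ colours occur on inner vertices, then summing over them gives $\Delta-1+m\leq\Delta$. So $m=1$, and the one colour concerned occurs on all $\Delta$ outer edges.

For the converse, identify $P\setminus\{c\}$ with $\Z_\Delta$ and label the inner vertices $1,2,\ldots,\Delta-1$. Give the colour $c$ to each inner vertex, and the colour $i+j$ to the edge joining the port of colour $i$ to the inner vertex labelled $j$.
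\qed

A sequence of units can therefore take the place of a chain.

\begin{theorem}\label{Total}
For each $\Delta\geq 3$, there is a bipartite graph $X$ of maximum valency $\Delta$ such that $\chi''(X)=\Delta+1$ and $\chi''_\ell(X)=\Delta+2$.
\end{theorem}

\proof
Let $k=\Delta+1$ and $H=K_{k,k^k}$. For each vertex $v$ of $H$, of valency $d$ say, take copies $B_{v,1},B_{v,2},\ldots,B_{v,2d-1}$ of $K_{\Delta,\Delta-1}$. For $1\leq j\leq 2d-2$, join the port $w_1$ of $B_{v,j}$ to the port $w_2$ of $B_{v,j+1}$. Assign the $d$ copies of odd index bijectively to the edges of $H$ at $v$. For each edge $e$ of $H$, add a vertex $z_e$ adjacent to the ports $w_3$ of the two copies assigned to $e$. Finally, join each port that still has valency $\Delta-1$ to a new leaf.

In the resulting graph $X$, each $B_{v,j}$ is a unit. Apart from the leaves, which are easily placed, $X$ has a bipartition in which one part consists of the ports of the units of odd index and the inner vertices of the units of even index.

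Let $\phi$ be a proper colouring of $H$ from $\{1,2\}$. In each $B_{v,j}$, give the outer edges the colour $\phi(v)$. Give $w_1$, $w_2$ and $w_3$ the colours $3-\phi(v)$, $4$ and $3$ respectively, and give $w_i$ the colour $i+1$ for $4\leq i\leq\Delta$. Extend this to each unit by Lemma \ref{Unit}. Give each $z_e$ the colour $4$, and give each leaf a colour from $\{1,2,3,4\}$ that is not used on its edge or its neighbour. This is a total colouring, so $\chi''(X)=\Delta+1$.

Now let $L$ be the assignment of Lemma \ref{BadLists}. Give the list $L(v)$ to all vertices, edges and outer edges of each $B_{v,j}$, and give arbitrary lists of size $k$ to the remaining vertices. In a total colouring from these lists, all outer edges of $B_{v,1},B_{v,2},\ldots$ have the same colour $\psi(v)\in L(v)$, by Lemma \ref{Unit} and because consecutive units share an outer edge. If $e=\{u,v\}$ is an edge of $H$, then the two edges at $z_e$ have colours $\psi(u)$ and $\psi(v)$. So $\psi$ is a proper $L$-colouring of $H$, which is impossible. Hence $\chi''_\ell(X)\geq\Delta+2$.

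If all lists have size $\Delta+2$, then we may colour the vertices greedily, and at least $\Delta$ colours remain available for each edge. Galvin's theorem \cite{Gal} says that a bipartite graph of maximum valency $\Delta$ has a proper edge colouring from any lists of size $\Delta$. Thus $\chi''_\ell(X)=\Delta+2$.
\qed

\section{Pairs of matroids}\label{MatroidSection}

Let $M$ and $N$ be loopless matroids on the same ground set. We call a colouring of the ground set {\em admissible} if each colour class is independent in both matroids. Let $\chi(M,N)$ be the least number of colours in an admissible colouring, and let $\chi_\ell(M,N)$ be the corresponding list parameter. We only need the case where $M$ is the cycle matroid of a multigraph and $N$ is given by a partition of its edges into {\em cells}. A colouring is then admissible if no cycle is monochromatic and the edges in each cell have distinct colours.

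The graph $K_4$, with its three perfect matchings as cells, is the standard example in which each matroid can be coloured with two colours but the pair cannot. Our construction uses a weighted version of this graph. For $k\geq 2$, let $Q$ be the multigraph on $\{o,p,q,r\}$ in which $o$ is joined to each other vertex by $k-1$ edges, and $p$, $q$ and $r$ are pairwise joined by single edges. Its edges are partitioned into the following three sets of size $k$.
\begin{itemize}
\item The {\em core} consists of $\{p,q\}$ and the edges joining $o$ to $r$.
\item The first {\em side} consists of $\{p,r\}$ and the edges joining $o$ to $p$.
\item The second {\em side} consists of $\{q,r\}$ and the edges joining $o$ to $q$.
\end{itemize}
We call $\{p,r\}$ and $\{q,r\}$ the {\em marked edges} of the two sides.

\begin{lemma}\label{WeightedK4}
Let $P$ be a set of $k$ colours. A colouring of the two sides from $P$ extends to a colouring of $Q$ from $P$, with no monochromatic cycle and with distinct colours on the core, if and only if each side has all $k$ colours and the two marked edges have different colours.
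\end{lemma}

\proof
Suppose that there is such an extension. Since $Q$ has $3k$ edges and four vertices, each colour class is a spanning tree, and each contains exactly one edge of the core. The $k-1$ trees that join $o$ to $r$ do not contain $\{p,q\}$, and so have exactly one edge in each side. The remaining tree therefore also has one edge in each side. Thus each side has all $k$ colours. If the marked edges had the same colour, then every tree would contain a path $p,r,q$ or a path $p,o,q$. This is impossible for the tree containing $\{p,q\}$.

Conversely, suppose that the stated conditions hold, and let $c$ be the colour of $\{p,r\}$. Give the colour $c$ to $\{p,q\}$, and the other $k-1$ colours to the edges joining $o$ to $r$. The edges of colour $c$ form a path $r,p,q,o$. Each other colour class consists of an edge joining $o$ to $r$, an edge joining $p$ to $o$ or $r$, and an edge joining $q$ to $o$ or $r$. So it is a tree.
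\qed

\begin{theorem}\label{Matroids}
For each $k\geq 2$, there are a graphic matroid $M$ and a partition matroid $N$ such that $\chi(M,N)=k$ and $\chi_\ell(M,N)\geq k+1$.
\end{theorem}

\proof
Let $P=\{1,2,\ldots,k\}$, and calculate subscripts modulo $k$. For each pair $\{i,j\}$ of distinct elements of $P$, take a copy of $Q$ and call its sides $S_{i,j}$ and $S_{j,i}$. For each $i\in P$, take two new vertices joined by a set $S_{i,i}$ of $k$ parallel edges, and mark one of these edges. Let $M$ be the cycle matroid of the disjoint union of all these multigraphs. For $i,j\in P$, let $e_{i,j}$ be the marked edge of $S_{i,j}$ and let $U_{i,j}=S_{i,j}\setminus\{e_{i,j}\}$. The cells of $N$ are the cores of the copies of $Q$ and the sets
$$U_{i,j}\cup\{e_{i,j+1}\}\qquad(i,j\in P).$$

Give the colour $i$ to each $e_{i,j}$, and the colours of $P\setminus\{i\}$ to the edges of each $U_{i,j}$. By Lemma \ref{WeightedK4}, this extends to an admissible colouring from $P$. Since the cells have size $k$, we have $\chi(M,N)=k$.

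For each $i\in P$, give the list $\{0,2,3,\ldots,k\}$ to $e_{i,i}$ and the list $\{0,1,\ldots,k-1\}$ to each edge of $U_{i,i}$. Give the list $P$ to all other edges, and suppose that there is an admissible colouring from these lists. By Lemma \ref{WeightedK4}, if $j\neq i$ then $U_{i,j}$ has every colour of $P$ except that of $e_{i,j}$. If also $j+1\neq i$, it follows that $e_{i,j+1}$ has the same colour as $e_{i,j}$. So the edges $e_{i,i+1},e_{i,i+2},\ldots,e_{i,i-1}$ all have the same colour $c_i\in P$. Lemma \ref{WeightedK4} also shows that $c_1,c_2,\ldots,c_k$ are distinct, and so $c_i=1$ for some $i$.

For this $i$, the edges of $U_{i,i-1}$ have the colours $2,3,\ldots,k$. They share a cell with $e_{i,i}$, which must therefore have colour $0$. The edges of $U_{i,i}$ are parallel to $e_{i,i}$ and share a cell with $e_{i,i+1}$, so none of them has colour $0$ or $1$. This leaves only $k-2$ colours for $k-1$ parallel edges, which is a contradiction.
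\qed

\section{Concluding remarks and questions}

Taking $k=2$ and $Y=K_5$ in the proof of Theorem \ref{Main} gives a graph of order $284$ with linear arboricity $2$ and list linear arboricity at least $3$. We have made no attempt to minimise the order, and we ask for the smallest graph on which the two parameters differ. In view of \cite{AnWu}, one may also ask for which values of $\Delta\leq 12$ they can differ on a planar graph.

In each of our three constructions the counting argument breaks down as soon as one more colour is available. So we do not know whether $\lla(X)-\la(X)$, $\chi''_\ell(X)-\chi''(X)$ or $\chi_\ell(M,N)-\chi(M,N)$ can exceed $1$. In particular, Theorem \ref{Main} is consistent with the bound $\lla(X)\leq\lceil\frac{\Delta+1}2\rceil$. If that bound holds for all graphs, then the maximum valencies for which the conjecture of An and Wu fails are precisely the even integers $\Delta\geq 4$.

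Finally, the method does not apply directly to the List Edge Colouring Conjecture. If three pendant edges have the same colour in a proper edge colouring, then interchanging two colours on the maximal alternating path that starts with one of them alters at most one of the other two. So there is no analogue of Lemma \ref{Rigid} or Lemma \ref{Unit} for proper edge colourings.

\end{document}
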